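# LENS SPACES, 4-MANIFOLDS, AND THE NIELSEN CONJECTURE FOR HOMEOMORPHISMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nielsen Conjecture for Homeomorphisms predicts that every isotopy class of homeomorphisms of a closed manifold contains a map whose number of fixed points is the Nielsen number. Dimensions 3 and 4 have remained open. We show that the conjecture is false in dimension 3 and true in dimension 4.

Jiang, Wang and Wu proved it for orientation preserving maps of closed orientable Haken or geometric 3-manifolds. We find the minimal number of fixed points for all homeomorphisms of these manifolds. It equals the Nielsen number except for orientation reversing maps of lens spaces of odd order, where it is 2 and the Nielsen number is 1. On connected sums the difference is unbounded, even when the Nielsen number is zero.

**Table of Contents**

0. Introduction
1. Maps on lens spaces
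2. Maps with Nielsen number zero
3. Reducing a fixed point class
4. Orientation reversing maps on some geometric manifolds
5. Orientation reversing maps and torus decompositions
6. Invariant arcs in 4-manifolds
7. Proof of the main theorems

## §0. Introduction

Let $f$ be a homeomorphism of a closed manifold $M$. Two fixed points of $f$ are equivalent if some path between them is homotopic, rel endpoints, to its image. Each equivalence class has an index, and the Nielsen number $N(f)$ counts the classes of nonzero index; see [J1]. Write $MI(f)$ for the least number of fixed points of a homeomorphism isotopic to $f$. Since $N(f)$ is a homotopy invariant, $MI(f)\ge N(f)$.

In dimension at least 3 the bound $N(f)$ is attained by a continuous map homotopic to $f$ [We]. For continuous maps of surfaces the corresponding statement fails [J2]. For isotopies the question takes the following form in [JWW].

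**The Nielsen Conjecture for Homeomorphisms.** *Every homeomorphism $f$ of a closed manifold satisfies $MI(f)=N(f)$.*

Jiang and Guo [JG] established it for surfaces, and Kelly [Ke] in dimension at least 5. Jiang, Wang and Wu [JWW, Theorem 9.1] proved it for orientation preserving maps of closed orientable 3-manifolds that are Haken or geometric. By geometrization these include all closed orientable prime 3-manifolds. Zhao [Zh] reduced the number of fixed points of certain maps of connected sums. Recent applications such as [GW] still rely on the hypothesis of dimension at least 5.

Our first main theorem determines what happens when the orientation hypothesis of [JWW] is dropped.

**Theorem 7.1.** *Let $f$ be any homeomorphism of a closed orientable 3-manifold $M$ that is Haken or geometric. If $M$ is a lens space with fundamental group of odd order and $f$ reverses orientation, then $N(f)=1$ and $MI(f)=2$. In every other case $MI(f)=N(f)$.*

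The exception occurs on $L(p,q)$ whenever $p>1$ is odd and $q^2\equiv-1\pmod p$. Thus the conjecture is false, already for an isometry of $L(5,2)$. On reducible manifolds it fails by arbitrarily large amounts.

**Theorem 2.1.** *For each $m\ge1$, the connected sum of $T^3$ and $m$ copies of $L(5,2)$ has a diffeomorphism $f$ with $N(f)=0$ and $MI(f)\ge m$.*

The second main theorem settles the other open dimension.

**Theorem 7.2.** *Every homeomorphism $f$ of a closed topological 4-manifold satisfies $MI(f)=N(f)$.*

Together with [JG] and [Ke], these results show that 3 is the only dimension in which the conjecture fails. We do not determine $MI(f)$ for nonorientable 3-manifolds, nor for general maps of connected sums. In particular we leave open whether an orientation preserving counterexample exists.

Section 1 contains the obstruction. A path between two equivalent fixed points, together with a homotopy to its image, sweeps out an annulus in the mapping torus. The parity of its double points can change under an isotopy, but the change is compensated by a second count of crossings. The construction is in the spirit of Wall's self-intersection number and Turaev's self-intersection of curves. Section 2 transfers the obstruction to connected sums.

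Sections 3–5 treat the remaining orientation reversing maps. The decomposition and the strategy of making each class connected come from [JG] and [JWW]. What has to be added is the treatment of surfaces of fixed points that run through several pieces.

Section 6 concerns dimension 4. Like Kelly, we push an arc onto another across a disc. The disc may now meet its image, and we show that this creates no fixed points if the direction of the push is generic.

**Notations and Conventions.** Manifolds are connected. We do not count $S^3$ or $S^2\times S^1$ as lens spaces. A nonempty fixed point class is the projection of $Fix(a)$ for a lift $a$ of $f$ to the universal cover, and conjugate lifts give the same class. Homeomorphisms of 3-manifolds can be approximated by diffeomorphisms isotopic to them [Mu]. Results of [JWW] are numbered as in its arXiv version.

## §1. Maps on lens spaces

Let $p>1$ be odd, $q^2\equiv-1\pmod p$, and $\zeta=e^{2\pi i/p}$. On $S^3\subset\mathbb C^2$ put
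$$\tau(z_1,z_2)=(\zeta z_1,\zeta^qz_2),\qquad a_0(z_1,z_2)=(z_2,\bar z_1).$$
Let $G=\langle\tau\rangle$, so that $L(p,q)=S^3/G$. Since $a_0\tau=\tau^qa_0$, the map $a_0$ induces an orientation reversing isometry $f_0$ of $L(p,q)$. The fixed points of $a_0$ are $\pm e$, where $e=(1,1)/\sqrt2$.

A lens space of odd order has an orientation reversing homeomorphism only if $q^2\equiv-1$, and its group of smooth isotopy classes is then $\mathbb Z_4$ [Bo, HR]. As $f_0$ acts on $G$ with order 4, every orientation reversing diffeomorphism is smoothly isotopic to $f_0$ or $f_0^{-1}$.

The numbers $1\pm q$ are units mod $p$, because their product is 2. Put $\kappa=\tau^{q-1}\neq1$.

**Lemma 1.1.** *Let $a$ be a homeomorphism of $S^3$ with $a\tau=\tau^qa$, covering $f$. Then $Fix(a)$ projects bijectively onto $Fix(f)$. Moreover, $az=\kappa z$ if and only if $z\in\tau Fix(a)$.*

*Proof.* We have $\tau^ja\tau^{-j}=\tau^{(1-q)j}a$. Hence every lift of $f$ is conjugate to $a$ by exactly one element of $G$. Different lifts have disjoint fixed sets, which gives the first assertion. The case $j=1$ gives the second. $\square$

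So an orientation reversing map has a single class, whose index is the Lefschetz number 2. Its Nielsen number is 1. The maps $f_0^{\pm1}$ have two fixed points.

Let $S$ be the great sphere $\operatorname{Re}z_1=\operatorname{Re}z_2$, parametrized by
$$\lambda_s(t)=(\cos s)\,e+(\sin s)\big(i\cos\tfrac{\pi t}2,\,-i\sin\tfrac{\pi t}2\big),\qquad 0\le s\le\pi,\quad t\in\mathbb R .$$
Then $\lambda_s(t+1)=a_0\lambda_s(t)$, and $\lambda_0,\lambda_\pi$ are constant at $\pm e$.

**Lemma 1.2.** *Let $\gamma\in G$, $\gamma\ne1$.*

*(1) The equation $\lambda_s(t)=\gamma\lambda_{s'}(t)$ has exactly two solutions $(s,s',t \bmod 4)$. They are transverse, and $0<s,s'<\pi$.*

*(2) The equation $\lambda_s(t+r)=\gamma\lambda_s(t)$ has no solution with $0\le r\le1$.*

*Proof.* For $j\not\equiv0$ we have $\operatorname{Re}\zeta^j\ne\operatorname{Re}\zeta^{qj}$, so $\gamma^{\pm1}e\notin S$. Hence $S$ and $\gamma^{-1}S$ meet transversely in a great circle $C$, and neither $C$ nor $\gamma C$ contains $\pm e$.

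Write $\gamma=\mu^2$ with $\mu\in G$. On the real plane $\mu^{-1}\mathbb R^2$ we have $\gamma z=\bar z$, and on $\mu^{-1}(i\mathbb R^2)$ we have $\gamma z=-\bar z$. Both planes meet $S$, so there are $w_\pm\in S$ with $\gamma w_\pm=\pm\bar w_\pm$. These vectors lie on $C$ and are independent.

Their imaginary parts are also independent, since $\pm e\notin C$. Furthermore $\langle w_-,e\rangle\neq0$, for otherwise $w_-$ would be purely imaginary and hence fixed by $\gamma$. For $z=\alpha w_++\beta w_-\in C$,
$$\operatorname{Im}z=\alpha\operatorname{Im}w_++\beta\operatorname{Im}w_-,\qquad \operatorname{Im}\gamma z=-\alpha\operatorname{Im}w_++\beta\operatorname{Im}w_-,$$
$$\langle z-\gamma z,e\rangle=2\beta\langle w_-,e\rangle .$$

The coordinate $t \bmod 4$ of a point of $S$ records the direction of its imaginary part. So $z$ and $\gamma z$ have the same $t$ exactly when $\alpha=0$. This gives two points. They are transverse solutions because $\det(\operatorname{Im}z,\operatorname{Im}\gamma z)$ is a nonzero multiple of $\alpha\beta$. This proves (1).

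The points $z$ and $\gamma z$ have the same $s$ exactly when $\beta=0$, and then their $t$-coordinates differ by 2. This proves (2). $\square$

**Theorem 1.3.** *Every orientation reversing homeomorphism of a lens space of odd order has at least two fixed points.*

*Proof.* Suppose that $g$ has only one. Replacing $g$ by its inverse if necessary, we may assume that it acts on $G$ as $f_0$ does. Choose a diffeomorphism $f_1$ very close to $g$, with nondegenerate fixed points. Choose a generic smooth isotopy $f_u$ from $f_0$ to $f_1$, stationary near $u=0,1$, and lift it to $a_u$. Then
$$Z=\{(u,z):a_uz=z\}\subset[0,1]\times S^3$$
is a compact 1-manifold, cut out transversely.

Let $\mathcal L$ be the space of pairs $(u,\ell)$, where $\ell:\mathbb R\to S^3$ satisfies
$$\ell(t+1)=a_u\ell(t).$$
It fibers over $[0,1]\times S^3$ by $(u,\ell)\mapsto(u,\ell(0))$, with fiber the space of paths between two points of $S^3$. Hence $\mathcal L$ is simply connected. We regard $Z$ as the set of pairs with $\ell$ constant.

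STEP 1. *Closing up $Z$.* At $u=0$, the arc $W_0=\{\lambda_s\}$ joins the two ends of $Z$.

For $u=1$, let $b$ be the lift of $g$ close to $a_1$. It has one fixed point, by Lemma 1.1. Choose small round balls $B_0\subset B_1\subset B_2$ about that point, with $b(B_j)\subset\operatorname{Int}B_{j+1}$ and with $B_2$ disjoint from its other $G$-translates. If $f_1$ is close enough to $g$, the same inclusions hold for $a_1$, and $Fix(a_1)\subset\operatorname{Int}B_0$.

The number of these fixed points is even, since their indices sum to 2. Join them in pairs by arcs in $B_0$. To a point $z$ of such an arc assign the curve $\ell$ for which $\ell|_{[0,1]}$ is the short geodesic from $z$ to $a_1z$, slightly smoothed. We obtain a union of arcs $W_1\subset\mathcal L$ whose curves satisfy $\ell([0,2])\subset B_2$. Applying powers of $a_1$, which normalize $G$, we get
$$\ell(t+r)\ne\gamma\ell'(t)\qquad(\ell,\ell'\in W_1,\ \ t\in\mathbb R,\ \ 0\le r\le1,\ \ \gamma\neq1).\tag{$*$}$$

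Now $W_0\cup Z\cup W_1$ is a union of loops in $\mathcal L$. Fill them with discs. This gives a compact surface $V$ with boundary $W_0\cup Z\cup W_1$ and a smooth family $(u(v),\ell_v)$, $v\in V$. We arrange that $u^{-1}(j)=W_j$ for $j=0,1$, and that near $W_j$ the family is the product of $W_j$ with an interval of values of $u$.

STEP 2. *Two 1-manifolds.* Define
$$D=\{(v,v',t):u(v)=u(v'),\ \ell_v(t)=\tau\ell_{v'}(t)\}\big/\ (v,v',t)\sim(v',v,t+2),$$
$$E=\{(v,t,r):0\le r\le1,\ \ell_v(t+r)=\kappa\ell_v(t)\}\big/\ (v,t,r)\sim(v,t+4,r).$$
The identifications preserve the equations, because $a_u^2\tau=\tau^{-1}a_u^2$. They generate free actions of $\mathbb Z$, and $D$ and $E$ are compact.

We perturb the family, keeping it fixed on $Z$ and near $W_0\cup W_1$, so that both systems are transverse, also on boundary faces. Near $W_0\cup W_1$ they already are, by Lemma 1.2 and $(*)$. Elsewhere parametric transversality applies, for the following reasons.

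- At a point of $D$ we have $v\ne v'$, since $\tau$ has no fixed point. By Lemma 1.1, $v$ and $v'$ are not both in $Z$. At the one outside $Z$, both $u$ and $\ell(t)$ can be varied freely, without changing the other.
- At a point of $E$ we have $v\notin Z$ and $r\neq0$, since $\kappa$ has no fixed point. If $r<1$, then $t\not\equiv t+r\pmod 1$, so $\ell_v(t)$ and $\ell_v(t+r)$ can be varied independently. If $r=1$, the equation says $(u(v),\ell_v(t))\in\tau Z$, and $\tau Z$ is cut out transversely.

In $D$ there are four equations on five variables, and in $E$ three equations on four. Thus both are compact 1-manifolds.

STEP 3. *Counting ends.* By $(*)$ neither has a boundary point at $u=1$. At $u=0$, Lemma 1.2 shows that $E$ has none. It also shows that $D$ has exactly one, since the two solutions modulo 4 are identified.

The other boundary points of $D$ have exactly one of $v,v'$ in $Z$. Using the identification we may assume $v'\in Z$, and then $t$ is defined modulo 4. The point $v'$ is determined by $(v,t)$. These boundary points therefore correspond bijectively to the elements of
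$$X=\{(v,\,t\bmod 4):\ \ell_v(t)\in\tau Fix(a_{u(v)})\}.$$

The boundary points of $E$ are those with $r=1$, where the equation is $a_{u(v)}\ell_v(t)=\kappa\ell_v(t)$. By Lemma 1.1 they also correspond bijectively to the elements of $X$.

Hence $\#\partial D=\#X+1$ and $\#\partial E=\#X$. Both numbers must be even, a contradiction. $\square$

**Remark 1.4.** Invertibility of $a_u$ makes the equations invariant under translation of $t$ in both directions. The argument does not apply to homotopies, in agreement with Wecken's theorem.

## §2. Maps with Nielsen number zero

**Theorem 2.1.** *For each $m\ge1$, the connected sum $M$ of $T^3$ and $m$ copies of $L(5,2)$ has a diffeomorphism $f$ with $N(f)=0$ and $MI(f)\ge m$.*

*Proof.* Let $x,y$ be the fixed points of $f_0$ on $L(5,2)$. At each, the derivative is the sum $Q$ of $-1$ and a rotation through $\pi/2$, so the index is 1.

The reflection $(x_1,x_2,x_3)\mapsto(x_1,x_2,-x_3)$ of $T^3$ has Nielsen number zero. Choose fixed points $c_1,\dots,c_m$ on the torus $x_3=0$. Compose the reflection with an isotopy dragging $c_j$ around a loop of class $(j,0,0)$, and straighten the result near each $c_j$. We obtain a diffeomorphism $\varphi$ equal to $Q$ in a chart about each $c_j$. The $c_j$ lie in different classes, since conjugating a lift of the reflection changes its translation part only by vectors $(0,0,2n)$.

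Take the equivariant connected sum of $\varphi$ with $m$ copies of $f_0$, at the points $c_j$ and $x$. This defines $f$. Its fixed set is that of $\varphi$, with each $c_j$ replaced by a copy $y_j$ of $y$, and indices are unchanged.

The universal cover $\widetilde M$ is a tree of punctured copies of $\mathbb R^3$ and $S^3$. Fix one copy $P$ of the punctured $\mathbb R^3$. Each lift of $\varphi$ determines a lift of $f$ preserving $P$. If the former fixes a point over $c_j$, the latter preserves the adjacent punctured $S^3$ and fixes a point over $y_j$ in it. So equivalent fixed points of $\varphi$ give equivalent fixed points of $f$. The converse follows by pinching $M$ onto $T^3$. Hence $N(f)=0$, and the $y_j$ lie in different classes.

Let $a$ be one of these lifts, fixing a point over $y_j$. Let $g$ be isotopic to $f$, and let $b$ be the lift of $g$ corresponding to $a$. It suffices to show that $b$ has a fixed point in $\widetilde M$.

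Embed each piece of $\widetilde M$ in a ball removed from the preceding piece, with diameters tending to zero. This identifies the end compactification $\widehat M$ with $S^3$, in such a way that every gluing sphere bounds a ball on both sides. The ends are those of the copies of $\mathbb R^3$ and those of the tree.

If $a$ preserves a punctured $S^3$ adjacent to $P$, it permutes the five boundary spheres as multiplication by 2 permutes $\mathbb Z_5$. It therefore preserves only the sphere facing $P$. Consequently $a$ fixes exactly one end, that of $P$. The same holds for $b$, which is properly homotopic to $a$.

Let $G\cong\mathbb Z_5$ be the stabilizer of the punctured $S^3$ containing the chosen fixed point of $a$. It freely permutes the five complementary balls in $\widehat M$, so $\widehat M/G\cong L(5,2)$. The map $b$ normalizes $G$ as $a$ does, and induces an orientation reversing homeomorphism of this quotient. By Theorem 1.3 and Lemma 1.1, $b$ has at least two fixed points in $\widehat M$. Only one of them is an end. $\square$

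## §3. Reducing a fixed point class

A set is *cellular* if it is the intersection of a sequence of closed balls, each in the interior of the preceding one. Examples are a smooth arc, and a tame disc with finitely many disjoint tame arcs attached by one endpoint.

**Lemma 3.1.** *If $\Delta$ is an $f$-invariant cellular set, then $f$ is isotopic to a map whose fixed set is that of $f$ with $Fix(f)\cap\Delta$ replaced by one point.*

*Proof.* There is a homotopy $h_t$ of the identity, supported near $\Delta$, such that $h_t$ is a homeomorphism for $t<1$, while $h_1$ collapses $\Delta$ to a point and is injective elsewhere. The equation $gh_1=h_1f$ defines a homeomorphism $g$ with the required fixed set. As $t\to1$, both $h_tf$ and $gh_t$ converge uniformly to $h_1f$. Hence $h_tfh_t^{-1}$ converges uniformly to $g$, which gives the isotopy. $\square$

For the rest of this section $\dim M=3$. Suppose a compact connected surface $F\subset Fix(f)$ lies in the interior of a locally flat surface $\Sigma$. We call $F$ a *mirror* if, near $F$, the map $f$ preserves $\Sigma$ and interchanges its local sides.

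A *gate* is an open arc of $\partial F$ near which $\Sigma$ has coordinates $(x,r)$ with the following properties: $F=\{r\le0\}$, and at each point with $r>0$ the map $f$ either changes $r$ or increases $x$.

**Lemma 3.2.** *Let $C$ be open and closed in $Fix(f)$. Suppose $C$ consists of a mirror $F$ and finitely many disjoint arcs in $\Sigma$, each attached to $\partial F$ at one endpoint. If each circle of $\partial F$ contains a gate, then an isotopy near $C$ replaces $C$ by one fixed point.*

*Proof.* Choose one gate on each boundary circle. Choose a vector field on $F$ with finitely many zeros, tangent and nonzero along $\partial F$, and equal to $\partial_x$ near the gates. Take a disc $\Delta\subset F$ that contains the zeros and meets $\partial F$ in the complement of the gates. Multiply the field by a nonnegative function vanishing exactly on $\Delta$, to infinite order. Extend it a short distance across the gates as a nonnegative multiple of $\partial_x$, and by zero elsewhere in $\Sigma$.

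Extend its flow to a thin neighborhood in $M$, preserving $\Sigma$, and compose $f$ with the flow for a short time. No fixed point appears off $\Sigma$, since local sides are still interchanged. None appears beyond a gate, by the definition of a gate. On $F$ only the points of $\Delta$ remain fixed, since a smooth flow on a compact manifold has no nonconstant orbits of arbitrarily small period. Apply Lemma 3.1 to the union of $\Delta$ and the arcs. $\square$

A reflection of a line has index 1. So the index of a mirror can be computed in $\Sigma$, and a closed mirror has index $\chi(F)$.

Similarly, suppose $f$ preserves a two-sided closed surface $T$ and interchanges its sides. Any isotopy of $f|_T$ extends to a thin collar without creating fixed points off $T$, and indices in $T$ and in $M$ agree. If $T$ is a torus, we can make $f|_T$ affine, with either no fixed points or one nondegenerate point in each class. If $T$ is a sphere and $f|_T$ preserves orientation, we can make $f|_T$ a parabolic map with one fixed point, of index 2. We call this *adjusting $f$ on $T$*.

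## §4. Orientation reversing maps on some geometric manifolds

See [Sc] for the eight geometries. Manifolds with geometry Nil or $\widetilde{SL_2\mathbb R}$ have no orientation reversing homeomorphisms. Indeed, such a map could be made fiber preserving [JWW, Theorem 3.11], and would change the sign of the nonzero Euler number.

**Proposition 4.1.** *Let $f$ reverse the orientation of a closed orientable 3-manifold $M$. Suppose $M$ has geometry $S^3$, $S^2\times\mathbb R$ or $E^3$, or is a Sol torus bundle over $S^1$. If $M$ is not a lens space of odd order, then $MI(f)=N(f)$.*

*Proof.* CASE 1: *$M$ is spherical.* We may assume that $f$ is an isometry [Mc], and a reflection if $M=S^3$. The fixed set of each lift is a great 2-sphere or a pair of antipodal points.

A spherical space form group of odd order is cyclic. So if $M\neq S^3$, the group has even order and contains the antipodal map. Every class is therefore a single point of index 1, or a closed mirror with $\chi>0$. Apply Lemma 3.2.

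CASE 2: *$M=RP^3\#RP^3$.* By the proof of [JWW, Lemma 3.10], we may assume that every lift to $S^2\times\mathbb R$ has the form $(-z,t+c)$ or $(z,c-t)$. Again each class is a closed mirror with $\chi>0$.

CASE 3: *$M$ is $S^2\times S^1$ or a Sol torus bundle.* We may assume that $f$ preserves the fibration over $S^1$, by [Gl] and [JWW, Lemma 3.7]. If $f$ preserves the orientation of the base, an isotopy makes the base map fixed point free.

Otherwise there are two invariant fibers, whose sides are interchanged. Adjust $f$ on both. Each lift preserves just one fiber of the universal cover, so the remaining fixed points are inequivalent. They have nonzero index.

CASE 4: *$M$ is flat.* By Bieberbach's theorem and [Wa] we may assume that $f$ is affine. Let $a$ be a lift with linear part $A$ and with fixed points. Its class $C$ is a closed connected flat submanifold. If $C$ is a point, it is nondegenerate.

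Suppose $\dim C>0$. The deck transformations preserving $Fix(a)$ commute with $a$. Their linear parts form a finite group commuting with $A$, so $\ker(I-A)$ and $\operatorname{coker}(I-A)$ are isomorphic representations of it. The first gives the tangent bundle of $C$, which has a nowhere zero section. Hence there is a vector field $\xi$ near $C$ that is nowhere in the image of $I-A$.

Cut $\xi$ off away from $C$, and compose $f$ with its flow for a small time $t$. Near $C$ the displacement, modulo the image of $I-A$, is $t\xi+O(t^2)\ne0$. This removes $C$ and creates no other fixed points. $\square$

## §5. Orientation reversing maps and torus decompositions

**Proposition 5.1.** *Let $M$ be a closed orientable Haken or geometric 3-manifold. Suppose $M$ is not a Sol torus bundle over $S^1$, and does not have geometry $S^3$, $S^2\times\mathbb R$, $E^3$, Nil or $\widetilde{SL_2\mathbb R}$. If $f$ reverses orientation, then $MI(f)=N(f)$.*

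*Proof.* STEP 1. *Blocks.* We use the decomposition from the beginning of the proof of [JWW, Theorem 9.1], whose construction does not need $f$ to preserve orientation. It rests on the JSJ decomposition, hyperbolization, rigidity [Wa, GMT], and [JWW, Theorems 1.4 and 3.1, Lemmas 1.10 and 3.8, Proposition 2.4].

After an isotopy, $f$ preserves a decomposition of $M$ into *collars* $T^2\times I$ of incompressible tori and complementary *blocks*. Each invariant block is of one of three types.

- *Hyperbolic:* it is the compact core of a finite volume hyperbolic manifold, and $f$ is an isometry.
- *Periodic:* it is Seifert fibered, and $f$ covers an isometry of the base orbifold, which has geodesic boundary. The base is hyperbolic, unless the block is the twisted $I$-bundle over the Klein bottle, when it is Euclidean.
- *Pseudo-Anosov:* it is Seifert fibered, and $f$ covers a pseudo-Anosov map.

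The twisted $I$-bundle has two fibrations. Up to isotopy $f$ preserves both, and it preserves the orientation of exactly one of the two fibers on the boundary. We use that fibration.

On a Seifert block we make $f$ isometric on fibers. Its lifts then have the form
$$a(z,y)=(\hat a(z),\,\varepsilon y+c(z)),\qquad\varepsilon=\pm1,$$
and $\varepsilon=-1$ exactly when $\hat a$ preserves orientation. In that case $Fix(a)$ is the graph of $c/2$ over $Fix(\hat a)$. By rotating fibers we make $f$ affine on the invariant boundary tori of periodic blocks.

STEP 2. *Pseudo-Anosov blocks.* Regard the boundary circles of the base as blown-up punctures. A lift $\hat a$ preserves at most one of the interior points and boundary lines of the universal cover. Indeed, the geodesic between two of them in the completed singular flat metric would be invariant, whereas $\hat a$ rescales its transverse measures.

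Outside each invariant boundary circle insert two annuli. On the inner one, interpolate linearly from the given circle map to an isometry. In the orientation preserving case use the rotation with the same translation number. On the outer annulus use the product of that isometry with the identity. Arrange that $f$ is affine on the new boundary torus, and that $c$ is constant over the annuli in suitable coordinates when $\varepsilon=-1$.

Consider a lift with $\varepsilon=-1$ preserving a boundary line. If its translation number is nonzero, it has no fixed point in the block. If it is zero, the fixed set projects to a *comb*. This consists of a copy of the outer annulus together with $2n$ arcs across the inner annulus, where $n\ge1$ is the number of unstable prongs. Between consecutive arcs, points move along the circles in one direction.

The fixed points of the base map with $\varepsilon=1$ form finitely many points and arcs. Rotating the fibers over these, we remove all fixed points of $f$ with $\varepsilon=1$ from the block. The boundary maps can be kept affine.

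STEP 3. *Collars.* If $f$ interchanges the ends of a collar, isotope it rel boundary so that it interchanges the two halves, and adjust it on the middle torus. A lift with a fixed point there preserves no block. So each resulting fixed point is a whole class, of nonzero index.

Suppose $f$ preserves both ends of a collar. Its linear part on the torus has determinant $-1$, and it has finite order or preserves a fiber slope. Hence its eigenvalues are $1$ and $-1$. Choose the product structure so that the affine structures on the two ends agree. By [Wa], $f$ is isotopic rel boundary to the linear interpolation of its boundary maps. In eigencoordinates its lifts are then
$$a(x,y,r)=(x+c(r),\,-y+d(r),\,r).$$
The $x$-lines project to circles. The invariant strips $y=d(r)/2$ project to two disjoint annuli, which contain all fixed points in the collar.

STEP 4. *Bands.* In periodic blocks, take the vertical surfaces over the axes of those $\hat a$ that are reflections. Glue these and the annuli of Step 3 along common boundary circles, and call the maximal surfaces so obtained *bands*. A band is fibered by invariant circles. It is covered by a strip or plane on which a lift acts as
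$$(x,r)\mapsto(x+c(r),r),$$
interchanging the two sides.

Two axes can cross only over a cone point, since the product of their reflections is a deck rotation. A cone point on an axis has order 2. To see this, take a deck transformation rotating through $2\pi/n$ and translating the fiber by $\beta/n$, with $\beta$ prime to $n$. Its product with its conjugate by $a$ is a fiber translation by $2\beta/n$, which must be an integer.

At such a singular fiber the band folds over and contains a Möbius band. Thus bands are disjoint and embedded away from singular fibers. A band with boundary is either an annulus without singular fibers or a Möbius band. Near its interior, all fixed points of $f$ lie on bands.

We modify $f$ on each band $B$ as follows.

(i) Suppose $B$ is an annulus and one lift fixes both boundary lines of its strip. Deform the corresponding function $c(r)$ to zero, rel endpoints. Now $B\subset Fix(f)$.

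(ii) In every other case, first rotate the singular fibers slightly so that they contain no fixed points. Then push slightly in the $r$-direction throughout the interior of $B$, except very near those fibers. Now the interior of $B$ contains no fixed point.

These isotopies extend to thin neighborhoods of the bands, preserving the circle fibrations and the tori on which the bands end. They create no fixed points off the bands, because sides are interchanged.

STEP 5. *The classes.* Let $a$ be a lift with fixed points, other than those disposed of in Step 3. Apart from strips covering annuli of type (i), a nonempty fixed set of $a$ in a lifted block is one of the following.

(a) *One point.* It comes from a rotatory reflection in a hyperbolic block, from a nontrivial rotation $\hat a$, or from an interior fixed point of a pseudo-Anosov $\hat a$ with $\varepsilon=-1$. Its index is $1$ or $1-n$ with $n\ge2$. The lift preserves no boundary plane of the block, so this point is the whole class.

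(b) *A sheet.* This is the plane of a reflection in a hyperbolic block, or the graph of $c/2$ in a periodic block with $\hat a=id$ and $\varepsilon=-1$. A sheet meets every $a$-invariant boundary plane in a line. It covers a compact surface with $\chi<0$, since our choice of fibration excludes sheets from twisted $I$-bundles.

(c) *A lifted comb.* It meets the only $a$-invariant boundary plane in a line.

Each end of an annulus of type (i) is attached to a sheet or a comb.

We claim that a class $C$ containing a sheet or comb is connected. The lifted blocks and collars form a tree. Given two sheets or combs in $Fix(a)$, the lift $a$ preserves the path between them in this tree. An intermediate block has two invariant boundary planes, so it is not pseudo-Anosov.

If it is hyperbolic, $a$ fixes the geodesic between the two cusps, and so has a sheet. If it is periodic, $\hat a$ fixes a common perpendicular of two boundary lines, and is the identity or a reflection. (For the twisted $I$-bundle it is a reflection, by the choice of fibration.) So the block contains a sheet or a vertical strip joining the two planes.

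Consecutive sheets or combs along the path are therefore joined by a strip whose two boundary lines are fixed by $a$. If the strip covers an annulus, it is pointwise fixed by (i). If it covers a Möbius band, its two boundary lines have the same image in $M$. This proves the claim.

Thus $C$ is the union of a connected mirror $F$ and the arcs of its combs. A circle of $\partial F$ either belongs to a comb or bounds a band of type (ii). In the first case there is a gate between two consecutive arcs. In the second case every short arc is a gate, because $r$ is moved inside the band.

The index is
$$ind(f,C)=\chi(F)-\sum n_j,$$
where the $n_j$ are the prong numbers of the combs. Indeed, the end of a band gives no correction to $\chi(F)$. A comb gives the correction $-n$, as one sees by capping it with a fixed disc and comparing with an $n$-pronged fixed point, of index $1-n$. Since $C$ contains a sheet or a comb, its index is negative. Lemma 3.2 replaces it by one point.

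Every remaining class is now a single point of nonzero index. $\square$

## §6. Invariant arcs in 4-manifolds

Let $M$ be a closed topological 4-manifold. After an isotopy, $f$ moves some point $*$. Give $U=M-\{*\}$ a smooth structure [FQ, §8.2]. We say that $f$ is *smooth* near a subset of $U$ if it is a local diffeomorphism into $U$ there.

We use three results of Quinn, in their relative forms.

- A homeomorphism of smooth 4-manifolds can be made smooth near a point or a smooth arc by an isotopy [FQ, §8.1].
- Normal bundles of locally flat submanifolds of a 4-manifold are unique up to ambient isotopy [FQ, §9.3].
- A locally flat submanifold can be isotoped to meet a given normal bundle of another submanifold in fibers near their intersection. The isotopy is supported near the intersection [Q; FQ, §9.5].

By working on small pieces, these isotopies can be made arbitrarily $C^0$-small. A sufficiently small isotopy supported away from $Fix(f)$ creates no fixed points.

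**Lemma 6.1.** *Let $X,Y$ be compact subsets of smooth submanifolds of $U$ of complementary dimensions. Let $f$ be smooth near a compact set $C$. An arbitrarily small isotopy, supported near $X\cap f^{-1}(Y)$, makes $f$ smooth near $C\cup(X\cap f^{-1}(Y))$.*

*Proof.* Use smooth transversality near $C$ and topological transversality elsewhere, with respect to a smooth normal bundle of the submanifold containing $Y$. The intersection becomes finite. Near each intersection point away from $C$, the map $f$ sends the submanifold containing $X$ onto a smooth fiber.

If its dimension is 1, 2 or 3, smooth this restriction near the point, and then use uniqueness of normal bundles to smooth $f$. This does not move the image submanifold. In dimensions 0 and 4, smooth $f$ near the point directly. $\square$

The next proof uses the device of flowing towards the skeleta of a cell structure, as in Shub and Sullivan [SS].

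**Lemma 6.2.** *After an isotopy, $f$ is smooth near $Fix(f)\subset U$, and all fixed points are nondegenerate.*

*Proof.* Cover $Fix(f)$ by the interiors of finitely many compact sets $K_j$, each in a smooth chart. We make $f$ smooth near $Fix(f)\cap K_j$ for one $j$ at a time. The changes will be arbitrarily small and will preserve smoothness near any prescribed compact set, so earlier steps are not undone.

In the chart about $K_j$, let $\psi_T$ be the flow of $\dot x_i=-\sin(\pi x_i/\epsilon)$, cut off outside a neighborhood of $K_j$. For all $T$ it moves each coordinate by at most $\epsilon$.

For $o\in\epsilon\mathbb Z^4$, let $X_o$ be the closed cube obtained by varying by at most $\epsilon$ those coordinates of $o$ that are odd multiples of $\epsilon$. Define $Y_o$ in the same way using the even multiples. These cubes have complementary dimensions.

Suppose fixed points of $\psi_Tf$ in $K_j$ converge to $z$ as $T\to\infty$. In each coordinate, either $z$ is at a sink of the flow or $f(z)$ is at a source, and the two differ by at most $\epsilon$. Hence $z\in X_o\cap f^{-1}(Y_o)$ for some $o$.

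Choose $\epsilon$ small, and apply Lemma 6.1 successively to the finitely many relevant pairs $X_o,Y_o$. Then $\psi_Tf$ is smooth near its fixed points in $K_j$ for large $T$. After treating all $K_j$, make a generic smooth perturbation. $\square$

**Lemma 6.3.** *Given a nondegenerate fixed point and $\lambda\in\{\frac12,2\}$, a local isotopy creating no fixed points makes $f$ linear near it, of the form*
$$\operatorname{diag}(\lambda,\mu,\tfrac12,\pm\tfrac12),\qquad \mu\in\{\tfrac12,2\}.$$
*The index is $1$ if $\lambda=\mu$, and $-1$ otherwise.*

*Proof.* First replace $f$ near the point by its derivative $A$. The components of the set of matrices with $\det A\neq0$ and $\det(I-A)\neq0$ are distinguished by the signs of these determinants. Indeed, pairs of negative eigenvalues, and pairs of eigenvalues greater than 1, can be moved through the complex plane into $(0,1)$.

So there is a path $A_\theta$ in this set from $A$ to a matrix of the stated form. Use the map $z\mapsto A_{\theta(|z|)}z$, with $\theta$ varying slowly as a function of $\log|z|$. It is a diffeomorphism whose only fixed point is the origin. $\square$

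**Lemma 6.4.** *Let $R$ be compact, and let $s$ be a continuous function near $R$. Suppose $s(fz)\ne s(z)$ for all $z\in R\cap f^{-1}(R)$. If a homeomorphism $\psi$ preserves $s$ and is supported sufficiently near $R$, then $Fix(\psi f)=Fix(f)$.*

*Proof.* By compactness the hypothesis holds for a neighborhood $N$ of $R$. In particular $N$ contains no fixed point. If $\psi$ is supported in $N$, a new fixed point $z$ would satisfy $z,fz\in N$ and $s(fz)=s(z)$. $\square$

**Proposition 6.5.** *Let $f$ be as in Lemma 6.2. Let $x,y$ be equivalent fixed points, in the form of Lemma 6.3 with $\lambda=\frac12$ at $x$ and $\lambda=2$ at $y$. After an isotopy that is stationary near $Fix(f)$ and leaves $Fix(f)$ unchanged, there is a smooth invariant arc $\alpha$ from $x$ to $y$ near which $f$ is smooth. It contains no other fixed point, and it leaves $x$ and $y$ along prescribed halves of their first coordinate axes.*

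*The construction can avoid finitely many given smooth invariant arcs that do not use these half-axes, except at common endpoints.*

*Proof.* Choose a smooth arc $\alpha$ with the prescribed ends and with $f\circ\alpha\simeq\alpha$ rel endpoints. Let it avoid $f^{-1}(*)$, the other fixed points, and the given arcs. Make $f$ smooth near $\alpha$ by a small isotopy.

Take tubular coordinates $(s,v)$, $v\in\mathbb R^3$, extending the linear coordinates near $x$ and $y$, with $\alpha(s)=(s,0)$ for $0\le s\le1$. Choose a diffeomorphism $h$ of $[0,1]$ such that $h(s)<s$ in the interior and $f\alpha(s)=\alpha(h(s))$ near the ends.

Fix a unit vector $n\in\mathbb R^3$, a small $\delta>0$, and a small smooth function $b\ge0$ that is positive exactly on $(\delta,1-\delta)$. Put
$$\beta(s)=\big(h(s),\,b(h(s))\,n\big).$$
After a small smooth isotopy, $f\circ\alpha$ agrees with $\beta$ on two end intervals extending past the points where $\beta$ leaves $\alpha$. By general position the rest of $f\circ\alpha$ misses $\alpha$.

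The middle portions of $\beta$ and $f\circ\alpha$ are homotopic rel endpoints. In dimension 4 they are therefore isotopic, by an isotopy missing $\alpha$, the end portions, the fixed points, and the given arcs. Extend it to an ambient isotopy, and use that to transport the tubular coordinates. In the new coordinates $f\circ\alpha=\beta$.

Consider the embedded disc
$$R=\{(s,tn):\delta\le s\le1-\delta,\ 0\le t\le b(s)\}$$
and the compact set
$$K=\{z\in R: f(z)\in R,\ s(fz)=s(z)\}.$$
Since $h(s)\neq s$, the set $K$ misses $\alpha$. Apply Lemma 6.1 with $Y=R$, and with $X$ a small compact neighborhood of $K$ in $R$. Now $f$ is smooth near $K$. Membership in $K$ imposes three equations on a point of a surface, so a further small perturbation makes $K$ empty. These changes are supported away from $\alpha$, $Fix(f)$ and the given arcs.

Let $\psi$ be the time-one map of the vector field $-b(s)\chi\,n$, where $\chi$ is a cutoff equal to 1 on $R$ and supported very near $R$. It preserves $s$, so $Fix(\psi f)=Fix(f)$ by Lemma 6.4. Finally $\psi f\alpha(s)=\alpha(h(s))$, so $\alpha$ is invariant under $\psi f$. $\square$

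## §7. Proof of the main theorems

**Theorem 7.1.** *Let $f$ be any homeomorphism of a closed orientable 3-manifold $M$ that is Haken or geometric. If $M$ is a lens space with fundamental group of odd order and $f$ reverses orientation, then $N(f)=1$ and $MI(f)=2$. In every other case $MI(f)=N(f)$.*

*Proof.* The orientation preserving case is [JWW, Theorem 9.1]. In the exceptional case $f$ is isotopic to $f_0^{\pm1}$, which has two fixed points and Nielsen number 1. Theorem 1.3 then gives $MI(f)=2$. All other orientation reversing maps are covered by Propositions 4.1 and 5.1. $\square$

**Theorem 7.2.** *Every homeomorphism $f$ of a closed topological 4-manifold satisfies $MI(f)=N(f)$.*

*Proof.* Among the maps isotopic to $f$ that satisfy Lemma 6.2, choose one with the fewest fixed points, and call it $f$. We first show that no class contains points $x,y$ of indices $1,-1$.

Suppose one does. By Lemma 6.3 we may use the models
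$$\operatorname{diag}(\tfrac12,\tfrac12,\tfrac12,\pm\tfrac12)\ \text{ at }x,\qquad \operatorname{diag}(2,\tfrac12,\tfrac12,\pm\tfrac12)\ \text{ at }y.$$
Construct $\alpha$ and the coordinates $(s,v)$ as in Proposition 6.5. Near $\alpha$ we have $|v(fz)|\le A|v(z)|$ for some constant $A$. Near its ends $|v(fz)|=\frac12|v(z)|$.

Compose $f$ with a contraction in the $v$-direction that preserves $s$ and is supported very near a compact subarc of the interior of $\alpha$. By Lemma 6.4 this creates no fixed points. We can thus arrange that
$$|v(fz)|\le\tfrac12|v(z)|$$
on a thin tube about a slightly longer interval $J\supset[0,1]$ of the $s$-axis.

On this axis $f(s,0)=(h(s),0)$, with $h(s)>s$ outside $[0,1]$. Choose a diffeomorphism $\eta\ge id$ of $J$, equal to the identity near the ends, with $\eta(0)>1$. Then $\eta h$ has no fixed point. Put
$$\psi(s,v)=\big(s+\chi(v)(\eta(s)-s),\ v\big),$$
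where $0\le\chi\le1$, $\chi(0)=1$, and $\chi$ has very small support. A fixed point $z$ of $\psi f$ in the tube satisfies $v(fz)=v(z)$, so $v(z)=0$. But there is no fixed point on the axis. Hence $Fix(\psi f)=Fix(f)-\{x,y\}$, contradicting minimality.

It follows that every class has nonzero index, so there are exactly $N(f)$ classes. List the points of a class as $x_1,\dots,x_k$, and choose models with $\lambda$ alternately $\frac12$ and $2$. Apply Proposition 6.5 to consecutive points, using opposite half-axes at each intermediate point. This gives a smooth invariant arc containing the class. Do this for every class, keeping the arcs disjoint. Collapsing the arcs by Lemma 3.1 leaves exactly $N(f)$ fixed points. $\square$

**Remark 7.3.** If $M$ and $f$ are smooth, only the final collapsing leaves the smooth category. In particular, a diffeomorphism of a closed 4-manifold with $N(f)=0$ is smoothly isotopic to one without fixed points. By Theorem 2.1 the corresponding statement in dimension 3 is false.
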